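\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\newcommand{\spn}{\mathsf{span}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\FF}{\mathfrak{F}\oplus\mathfrak{F}^{*}}

\title{A Cantor-Bernstein theorem for tame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Jo\'o's Cantor-Bernstein theorem to tame matroids, keeping his
finiteness assumption only for two minors of each matroid. It follows that
every family of tame matroids with a base packing and a base covering has a base
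partition. An explicit nearly finitary matroid shows in ZFC that tameness cannot
be omitted. This settles three questions of Erde, Gollin, Jo\'o, Knappe and Pitz.
\end{abstract}
\maketitle

\section{Introduction}

The Cantor-Bernstein theorem can be read as a statement about bases. The
matchings of a bipartite graph are the common independent sets of two partition
matroids. If each of the two has a base that is independent in the other, then
the theorem provides a common base. After dualising one of the matroids, this
becomes an instance of the following result. Given matroids $(M_i: i\in\Theta)$
on $E$, a choice of one base from each is a \emph{base packing} if the bases are
pairwise disjoint, a \emph{base covering} if their union is $E$, and a
\emph{base partition} if it is both.

\begin{thm}[Erde, Gollin, Jo\'o, Knappe and Pitz, {\cite[Theorem 1.2]{EGJKP}}]
\label{thm: Erde}
If each member of a family of matroids on $E$ is finitary or cofinitary, and the
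family has a base packing and a base covering, then it has a base partition.
\end{thm}

Jo\'o strengthened this by allowing arbitrary sets in place of bases, thereby
also extending a theorem of Kundu and Lawler \cite{KL} on finite matroids.
Following him, we write $\FF$ for the class of matroids in which every component
is finitary or cofinitary.

\begin{thm}[Jo\'o, {\cite[Theorem 1.6]{Joo}}]\label{thm: Joo}
Let $M_0,M_1\in\FF$ be matroids on $E$ and let $F_0,F_1\subseteq E$. Then some
$F\subseteq E$ satisfies $F_i\subseteq\spn_{M_i}(F)$ and
$E\setminus F_{1-i}\subseteq\spn_{M_i^*}(E\setminus F)$ for $i\in\{0,1\}$.
\end{thm}

A matroid is \emph{tame} if every circuit has finite intersection with every
cocircuit, and \emph{wild} otherwise \cite{BCwild}. The tame matroids form a much
larger class than $\FF$; a connected one can have both infinite circuits and
infinite cocircuits. Erde et al.\ showed that Theorem \ref{thm: Erde} fails for
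arbitrary matroids under the Continuum Hypothesis, and they raised three
questions \cite[Section 1.2]{EGJKP}. Does the theorem hold for tame matroids, or
at least for graphic matroids or $\Psi$-matroids? Does it hold for nearly
finitary and nearly cofinitary matroids? Is there a counterexample for arbitrary
matroids in ZFC? We answer all three. The first answer is a consequence of our
main result.

\begin{restatable}{thm}{basepartition}\label{thm: partition}
If a family of tame matroids on $E$ has a base packing and a base covering, then
it has a base partition.
\end{restatable}

There is no restriction on the size of $E$ or of the family. The main result
itself is the following extension of Theorem \ref{thm: Joo}.

\begin{restatable}{thm}{mainthm}\label{thm: main}
Let $M_0,M_1$ be tame matroids on $E$ and let $F_0,F_1\subseteq E$. Assume that
$M_i\res F_{1-i}$ and $M_i/F_i$ belong to $\FF$ for $i\in\{0,1\}$. Then there is
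an $F$ with $F_0\cap F_1\subseteq F\subseteq F_0\cup F_1$ such that
$F_i\subseteq\spn_{M_i}(F)$ and
$E\setminus F_{1-i}\subseteq\spn_{M_i^*}(E\setminus F)$ for $i\in\{0,1\}$.
\end{restatable}

This contains Theorem \ref{thm: Joo}, because $\FF$ is a minor-closed class of
tame matroids. In the situation of the Cantor-Bernstein theorem, $F_{1-i}$ is
independent and $F_i$ is spanning in $M_i$. The assumption on the minors then
holds automatically, since one is free and the other has rank zero. We do not
know whether this assumption can be dropped for arbitrary $F_0$ and $F_1$.

The family version \cite[Theorem 1.7]{Joo} extends in the same way. For sets
$X_i\subseteq E$ $(i\in\Theta)$ and $e\in E$, write
$X^e:=\{i\in\Theta: e\in X_i\}$.

\begin{restatable}{thm}{familythm}\label{thm: family}
For $i\in\Theta$ let $M_i$ be a tame matroid on $E$ and let
$P_i,R_i\subseteq E$. For $e\in E$ let $N_e$ be a tame matroid on $\Theta$.
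Assume that all the minors $M_i\res R_i$, $M_i/P_i$, $N_e\res P^e$ and $N_e/R^e$
belong to $\FF$. Then there are $T_i\subseteq P_i\cup R_i$ such that, for all
$i\in\Theta$ and $e\in E$,
\begin{enumerate}
\item $T_i$ spans $P_i$ in $M_i$;
\item $E\setminus T_i$ spans $E\setminus R_i$ in $M_i^*$;
\item $T^e$ spans $R^e$ in $N_e$;
\item $\Theta\setminus T^e$ spans $\Theta\setminus P^e$ in $N_e^*$.
\end{enumerate}
\end{restatable}

The proof in \cite{Joo} performs a transfinite sequence of exchanges, and at
limit steps it relies on the finiteness of either the circuits or the
cocircuits. Neither is available to us. Instead we construct a linear order along
which the greedy algorithm works, and apply the Knaster-Tarski fixed point
theorem. Combining greedy choices with this fixed point theorem is Fleiner's
method for matroid kernels \cite{Fleiner}; the new part is the existence of the
order. In Section \ref{sec: tame} we limit the ways in which a circuit of a tame
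matroid can be linked to a cocircuit. In Section \ref{sec: greedy} we use this to
order the layers of a breadth-first search in a fundamental graph, changing the
base as the search proceeds. The three theorems above are derived in Section
\ref{sec: main}.

The other two questions of Erde et al.\ are settled by a single example, given in
Section \ref{sec: wild}.

\begin{restatable}{thm}{wildthm}\label{thm: wild}
There are a nearly finitary matroid $M$ and a direct sum $U$ of two-element
circuits, on the same countable set, such that $(M,U)$ has a base packing and a
base covering but no base partition. Moreover, Theorem \ref{thm: main} becomes
false if $M_0$ is allowed to be wild, even when $M_1$ is finitary.
\end{restatable}

The Packing/Covering Conjecture for arbitrary matroids was recently refuted in
ZFC \cite{OpenAI}. The pair constructed there has no base covering, so it is not
an example of this kind, and we make no use of it. Section \ref{sec: appl}
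contains applications to common independent sets and to locally finite graphs.

\section{Preliminaries}\label{sec: prelim}

We work in ZFC with the matroids of Bruhn, Diestel, Kriesell, Pendavingh and
Wollan \cite{BDKPW}. Thus $\mathcal I\subseteq\mathcal P(E)$ is the family of
independent sets of a matroid if
\begin{enumerate}[label=(\Roman*)]
\item\label{ax1} $\varnothing\in\mathcal I$;
\item\label{ax2} subsets of members of $\mathcal I$ are in $\mathcal I$;
\item\label{ax3} whenever $J$ is a maximal and $I$ a non-maximal member of
$\mathcal I$, we have $I+e\in\mathcal I$ for some $e\in J\setminus I$;
\item\label{ax4} whenever $I\in\mathcal I$ and $I\subseteq X\subseteq E$, the
family $\{J\in\mathcal I: I\subseteq J\subseteq X\}$ has a maximal member.
\end{enumerate}
A matroid is \emph{finitary} if its circuits are finite and \emph{cofinitary} if
its cocircuits are finite. It is \emph{nearly finitary} if $J'\setminus J$ is
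finite whenever $J$ is a base and $J'\supseteq J$ contains no finite circuit.
Restriction, deletion and contraction are written $M\res X$, $M-X$ and $M/X$, and
$M.X:=M/(E\setminus X)$. The cocircuits of $M.X$ are the cocircuits of $M$
contained in $X$. For sets $X_0,X_1,\dots$ we abbreviate $\bigcup_{m\le n}X_m$ to
$X_{\le n}$.

The following facts are standard; see \cite{Bowler,BDKPW,BW}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A circuit and a cocircuit never meet in exactly one element. A
set $X$ fails to span $e$ if and only if some cocircuit through $e$ avoids $X$.
\item\label{P2} Every circuit of $M/X-Y$ has the form $C\setminus X$ for a
circuit $C$ of $M$ avoiding $Y$. Conversely, every set of this form is a union of
circuits of $M/X-Y$.
\item\label{P3} For disjoint $I$ and $J$, the set $I\cup J$ is independent if and
only if $I$ is independent in $M$ and $J$ is independent in $M/I$. The union of a
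base of $M\res X$ and a base of $M/X$ is a base of $M$. If $I$ is independent and
$X$ is finite, then some cofinite subset of $I\setminus X$ is independent in
$M/X$.
\item\label{P4} Two distinct elements lie in the same component if and only if
they lie in a common circuit, and if and only if they lie in a common cocircuit.
A matroid is the direct sum of its components.
\end{enumerate}
Both $\FF$ and the class of tame matroids are closed under minors, duals and
direct sums.

Let $S$ be a base of $M$. The \emph{fundamental graph} $G=G_S$ is the bipartite
graph with classes $S$ and $E\setminus S$ in which $s\in S$ is adjacent to
$t\notin S$ if $s$ lies in the fundamental circuit of $t$. Equivalently, $t$ lies
in the fundamental cocircuit of $s$, the unique cocircuit that meets $S$ in $s$
alone. For $X\subseteq E$ we put
\[ M[X]:=(M/(S\setminus X))\res X. \]
This minor has the base $S\cap X$, with fundamental graph $G[X]$. Replacing
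$(M,S)$ by $(M^*,E\setminus S)$ preserves $G$ and dualises every $M[X]$. We
identify components of graphs with their vertex sets.

\begin{obs}\label{obs: graph}
Let $X\subseteq E$.
\begin{enumerate}[label=(\alph*)]
\item If no vertex of $X\setminus S$ has a neighbour outside $X$, then $S\cap X$
spans $X$ and $M[X]=M\res X$. If no vertex of $X\cap S$ has a neighbour outside
$X$, then $M[X]=M.X$.
\item The components of $G$ are the components of $M$.
\item If $X\cap S=\varnothing$, then every circuit avoiding $X$ lies in one
component of $G-X$. If $X\subseteq S$, the same holds for cocircuits.
\end{enumerate}
\end{obs}

\begin{proof}
In the first part of (a), $S\cap X$ spans $X$ through fundamental circuits. Hence
$S\setminus X$ is independent in $M/X$, and \ref{P3} gives $M[X]=M\res X$. The
second part is dual. Adjacent vertices lie in a common circuit. On the other
hand, a component $K$ of $G$ satisfies $M\res K=M.K$ by (a), so no circuit meets
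both $K$ and $E\setminus K$. This proves (b). For (c), apply (b) to $M-X$ or to
$M/X$.
\end{proof}

\section{Circuits and cocircuits of tame matroids}\label{sec: tame}

A \emph{quasi-circuit} is a union of circuits that has an independent cofinite
subset. Such a set $C$ is a union of finitely many circuits, namely the
fundamental circuits with respect to a cofinite base of $M\res C$. If we contract
elements of $C$ or delete elements outside $C$, then what remains of $C$ is still
a quasi-circuit, by \ref{P2} and \ref{P3}. Dually, a \emph{quasi-cocircuit} is a
union $D$ of cocircuits such that $M.D$ has finite rank. In a tame matroid, a
quasi-circuit and a quasi-cocircuit have finite intersection.

\begin{lem}\label{lem: core}
If the ground set $E$ of a tame matroid $N$ is the union of a quasi-circuit $C$
and a quasi-cocircuit $D$, then every independent subset of $D$ is finite.
\end{lem}

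\begin{proof}
Otherwise there is a countably infinite independent set $Y\subseteq D\setminus C$.
Delete $D\setminus(C\cup Y)$, extend $Y$ to a base, and contract the elements of
this base that lie in $C\setminus D$. We may thus assume that $N$ has a countably
infinite base $S$ with
\[ S\subseteq D\quad\text{and}\quad E\setminus S\subseteq C. \]
By tameness, every circuit has only finitely many elements in $S$, and every
cocircuit has only finitely many outside $S$. In particular $G=G_S$ is locally
finite. Its isolated vertices are loops in $C$ or coloops in $D$, so there are
finitely many of them. Hence $E\setminus S$ is countably infinite too, and the
situation is invariant under duality.

We first use Baire category to find a minor in which some element lies in an
infinite circuit but in no infinite cocircuit. As $C$ is infinite, it contains an
infinite circuit $C_0$. Fix $e\in C_0$. Let $\Lambda$ consist of those
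$P\subseteq E-e$ for which there is neither a finite circuit through $e$ inside
$P+e$ nor a finite cocircuit through $e$ avoiding $P$. This is a closed subset of
the compact space $2^{E-e}$, and it contains $C_0-e$. For finite $X\subseteq E$
let
\[ \Lambda_X:=\{P\in\Lambda:\ e\in\spn_N(P\setminus(S\setminus X))\}. \]
If $P\in\Lambda\setminus\Lambda_X$, then some cocircuit through $e$ avoids
$P\setminus(S\setminus X)$. It has only finitely many elements outside
$S\setminus X$, so it serves for a whole neighbourhood of $P$. Thus $\Lambda_X$
is closed. Every $P\in\Lambda$ that spans $e$ lies in some $\Lambda_X$. Dually,
the members of $\Lambda$ that do not span $e$ also form a countable union of
closed sets. By the Baire category theorem, one of all these closed sets has
non-empty interior in $\Lambda$.

Passing to $N^*$ and complementing the sets $P$ if necessary, we obtain a
$P_0\in\Lambda$ and a finite $H\subseteq E-e$ such that every $P\in\Lambda$ with
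$P\cap H=P_0\cap H$ spans $e$. Let
\[ N':=N/(H\cap P_0)-(H\setminus P_0). \]
Since $P_0$ spans $e$ and no finite subset of it does, $e$ lies in an infinite
circuit of $N'$. Suppose that $e$ lies in an infinite cocircuit $D'$ of $N'$.
Then $P:=(H\cap P_0)\cup(E\setminus(H\cup D'))$ does not span $e$ in $N$. A finite
cocircuit of $N$ through $e$ avoiding $P$ would give a finite cocircuit of $N'$
inside $D'$, by the dual of \ref{P2}. Hence $P\in\Lambda$, contrary to the choice
of $P_0$ and $H$. So the component $K$ of $e$ in $N'$ is infinite, and
\begin{equation}\label{eq: finite}
\text{every cocircuit of $N'$ through $e$ is finite.}
\end{equation}

Choose a finite $S_0\subseteq S$ that spans $H$ in $N$; note that
$H\cap S\subseteq S_0$. Let $H'$ be the finite set consisting of $H$, $C\cap D$,
the loops of $N$ and the neighbours of $S_0$. If $t\notin S\cup H'$, then the
fundamental circuit of $t$ meets $S$, avoids $S_0\cup H$ and is a circuit of
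$N/S_0$. It is therefore a circuit of $N'$. Since $K$ is infinite and $G$ is
locally finite, it follows that $K\cap S$ is infinite.

Let $Z:=(S\cup H')\setminus H$. As $N.D$ has finite rank and $Z\setminus D$ is
finite, $N'.(Z\cup X)$ has finite rank for every finite
$X\subseteq E\setminus H$. No $s\in S\setminus S_0$ is a loop of $N'.Z$. Indeed,
otherwise $N$ has a circuit $O$ through $s$ with
\[ O-s\subseteq (E\setminus(S\cup H'))\cup S_0. \]
If $O$ contained an element of $S_0$, it would meet the fundamental cocircuit of
that element exactly once. So $O\cap S_0=\varnothing$, and then
$O\cap D=\{s\}$ because $D\subseteq S\cup H'$. This contradicts \ref{P1}.

Having finite rank, $N'.Z$ has only finitely many components other than loops.
One of them, say $K_0$, thus contains infinitely many elements of $K$. Take a
cocircuit $D_0$ of $N'$ that contains $e$ and meets $K_0$. It is finite by
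\eqref{eq: finite}, so $N'':=N'.(Z\cup D_0)$ has finite rank. The component of
$e$ in $N''$ includes the infinite set $K_0$, and by \ref{P4} and
\eqref{eq: finite} it is a union of finite cocircuits. Hence $N''$ has an
infinite strictly increasing sequence of unions of cocircuits. Their complements
form an infinite strictly decreasing sequence of flats, which is impossible in
finite rank.
\end{proof}

\begin{lem}\label{lem: span}
Let $C$ be a circuit and $D$ a cocircuit of a tame matroid $M$, and let
$Z\subseteq E$. If $Y\subseteq D\setminus Z$ is independent in $M/Z$ and
$Y\subseteq\spn_M(Z\cup C)$, then $Y$ is finite.
\end{lem}

\begin{proof}
Put $H:=E\setminus(C\cup D)$. Take a base $J_0$ of $(M/C)\res(Z\cap H)$, extend
it to a base $J$ of $(M/C)\res H$, and let $N:=(M/J)\res(C\cup D)$. By \ref{P3},
$C$ is a circuit of $N$. The set $D$ is a union of cocircuits of $N$. Since
$J\cup C$ spans the hyperplane $E\setminus D$ of $M$, the matroid $N.D$ is
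spanned by the finite set $(C\cap D)+d$ for any $d\in D$. Thus $D$ is a
quasi-cocircuit of $N$, and Lemma \ref{lem: core} gives a finite
$D_0\subseteq D$ such that $J\cup D_0$ spans $D$ in $M$.

By \ref{P3}, some cofinite subset $C'$ of $C\setminus D$ is independent in
$M/(J\cup D_0)$, and hence in $M/(J\cup D)$. Let $Z':=J_0\cup(Z\cap D)$. Then $Y$
is independent in $M/Z'$ and $C'$ is independent in $M/(Z'\cup Y)$. Therefore $Y$
is independent in $M/(Z'\cup C')$. But $Z'\cup C$ spans $Z\cup C$ and hence $Y$,
so $|Y|\le|C\setminus C'|<\aleph_0$.
\end{proof}

For the rest of this section, $M$ is tame, $S$ is a base and $G=G_S$. A
\emph{cocircuit sequence} is a sequence $(Q_n:n<\omega)$ of pairwise disjoint
finite sets, each connected in $G$, such that some cocircuit meets every $Q_n$
and $M[\bigcup_n Q_n]$ is finitary. Every infinite subsequence of it is again a
cocircuit sequence. We write $Q$ for $\bigcup_nQ_n$, also after passing to a
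subsequence.

\begin{lem}\label{lem: sequence}
A circuit meets only finitely many members of a cocircuit sequence.
\end{lem}

\begin{proof}
Suppose that a circuit $C$ meets infinitely many $Q_n$, and let $D$ be a
cocircuit meeting all of them. As $C\cap D$ is finite, we may assume that every
$Q_n$ contains distinct elements $c_n\in C$ and $d_n\in D$. Since $M[Q]$ is
finitary, the vertices of $Q\setminus S$ have finite degree in $G[Q]$. So we may
also assume that no vertex of $Q_m\setminus S$ has a neighbour in $Q_n$ for
$n>m$.

Let $N:=M[Q]$. By Observation \ref{obs: graph}(a),
$(N\res Q_{\le n}).Q_n=M[Q_n]$. This finite matroid is connected, so it has a
circuit through $c_n$ and $d_n$. Hence there is a
$Z_n\subseteq Q_n\setminus\{c_n,d_n\}$ such that $Z_n+c_n$ and $Z_n+d_n$ are both
bases of it. By \ref{P3}, each of $\bigcup_m(Z_m+c_m)$ and $\bigcup_m(Z_m+d_m)$
meets every $Q_{\le n}$ in a base of $N\res Q_{\le n}$. Since $N$ is finitary,
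both are bases of $N$. Now $Y:=\{d_n:n<\omega\}$ and
$Z:=(S\setminus Q)\cup\bigcup_nZ_n$ contradict Lemma \ref{lem: span}.
\end{proof}

The next two lemmas show how to find cocircuit sequences and how to enlarge
their members.

\begin{lem}\label{lem: start}
Suppose that $G[K]$ is connected, $M[K]$ is finitary and $W\subseteq K$ is
infinite. Then there is a cocircuit sequence of subsets of $K$ each of which
meets $W$.
\end{lem}

\begin{proof}
It suffices to find infinitely many disjoint finite connected subsets of $K$ that
meet both $W$ and a fixed cocircuit. Every vertex of infinite degree in $G[K]$
lies in $S$. By the star-comb lemma \cite[Lemma 8.2.2]{Diestel}, $G[K]$ contains
either a subdivided infinite star with its leaves in $W$, or a ray $R$ together
with infinitely many disjoint, possibly trivial, paths from $R$ to $W$. In the
first case we take the legs of the star without the centre, and the fundamental
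cocircuit of the centre.

In the second case it is enough to find a cocircuit that meets $R$ in an infinite
set, for then the comb can be cut into suitable finite pieces. If $G[R]$ has a
vertex of infinite degree, we take its fundamental cocircuit. Otherwise $G[R]$ is
infinite, connected and locally finite, so it contains an induced ray
$R'=s_0t_0s_1t_1\dots$ with all $s_n\in S$. The matroid $M[R']$ is finitary and
its fundamental circuits are the sets $\{s_n,t_n,s_{n+1}\}$. Hence
$\{t_n:n<\omega\}+s_j$ is a base of it for every $j$. Thus $\{s_n:n<\omega\}$ is
a cocircuit of $M[R']$, and so it is contained in a cocircuit of $M$.
\end{proof}

\begin{lem}\label{lem: extend}
Let $(Q_n)$ be a cocircuit sequence and let $X_n\subseteq E\setminus Q$ be
pairwise disjoint finite sets such that every $Q_n\cup X_n$ is connected in $G$.
Assume that $G$ has no edge between $Q_m\cup X_m$ and $X_n$ for $m<n$. Then a
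subsequence of $(Q_n\cup X_n)$ is a cocircuit sequence.
\end{lem}

\begin{proof}
By Lemma \ref{lem: sequence}, every vertex outside $S$ has only finitely many
neighbours in $Q$. Passing to a subsequence, we may assume that no vertex of
$X_m\setminus S$ has a neighbour in $Q_n$ for $n>m$. Put $Q_n':=Q_n\cup X_n$ and
$Q':=\bigcup_nQ'_n$. We must show that every circuit $O$ of $M[Q']$ is finite.

By \ref{P2} and Lemma \ref{lem: sequence}, $O\cap Q$ is finite. By Observation
\ref{obs: graph}(c), $O$ lies in one component of
$G':=G[Q']-(Q\setminus(S\cup O))$. If an edge of $G'$ joins two different sets
$Q'_n$, then its end outside $S$ lies in $O\cap Q$. Such a vertex, in $Q_m$ say,
has finitely many neighbours in $Q$ and none in any $X_n$ with $n>m$. So there
are only finitely many such edges, and all components of $G'$ are finite.
\end{proof}

\section{Greedy orders}\label{sec: greedy}

Call a linear order on $A\subseteq E$ \emph{greedy} for $M$ if $C\cap A$ has a
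largest element for every circuit $C$ meeting $A$, and $D\cap A$ has a smallest
element for every cocircuit $D$ meeting $A$. Our positive results all rest on the
following statement.

\begin{prop}\label{prop: greedy}
Let $M$ be a tame matroid on $E=A\sqcup B$ such that $M\res B$ and $M/A$ belong
to $\FF$. Then $A$ has a greedy order.
\end{prop}

Let $L_0,\dots,L_k$ be pairwise disjoint, possibly empty, subsets of $E$ and let
$S$ be a base. The components of $G_S[L_i]$ are the \emph{cells} of $L_i$. We
call $(L_0,\dots,L_k)$ a \emph{layering} with respect to $S$ if
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $|L_0|=1$, and for $i<k$ all neighbours of $L_i$ lie in
$L_{\le i+1}$;
\item\label{L2} for $i\ge1$, every cell of $L_i$ has a neighbour in $L_{i-1}$;
\item\label{L3} $M[K]$ is finitary or cofinitary for every cell $K$.
\end{enumerate}
This notion is invariant under duality. A linear order on a subset of $E$ is
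\emph{good} if no circuit contains an infinite increasing sequence and no
cocircuit contains an infinite decreasing sequence. Note that goodness does not
refer to a base.

\begin{lem}\label{lem: good}
In a tame matroid, every layer of a layering has a good order.
\end{lem}

\begin{proof}
Assign to each cell a type, finitary or cofinitary, in accordance with \ref{L3}.
Fix a well-order of the set of all cells. Fix also a well-order of each cell in
which all non-empty initial segments are connected in $G=G_S$; for instance, list
its vertices by their distance from a chosen one.

We define a well-order $\prec$ and a linear order $<$ on each $L_i$ by recursion,
the case $i=0$ being trivial. For a cell $K$ of $L_i$, let $\pi(K)$ be the
$\prec$-smallest neighbour of $K$ in $L_{i-1}$. Represent $x\in K$ by the triple
$(\pi(K),K,x)$. Both orders compare these triples lexicographically.
\begin{itemize}
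\item For $\prec$, we use $\prec$ in the first coordinate and the fixed
well-orders in the other two.
\item For $<$, we use $<$ in the first coordinate. In the second we use the fixed
well-order if $\pi(K)\in S$, and its reverse otherwise. In the third we use the
fixed well-order if $K$ has finitary type, and its reverse otherwise.
\end{itemize}
Dualising $M$ and exchanging the two types preserves $\prec$ and reverses $<$. By
Lemma \ref{lem: sequence}, the goodness of $<$ therefore follows from the next
claim.

\smallskip
\emph{Let $(x_n)$ be an infinite $<$-increasing sequence in $L_i$. After passing
to a subsequence, there is a cocircuit sequence $(Q_n)$ with
$x_n\in Q_n\subseteq L_{\le i}$ such that $y\prec x_n$ whenever $m<n$ and
$y\in Q_m\cap L_i$.}
\smallskip

We use induction on $i$; for $i=0$ there is no such sequence. Let $K_n$ be the
cell of $x_n$. Passing to a subsequence, we may assume that $(x_n)$ is also
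$\prec$-increasing, and that the $K_n$ are either all equal or pairwise distinct.

Suppose that they all equal $K$. Then $K$ has finitary type. The set $K'$ of all
$y\in K$ with $y\prec x_n$ for some $n$ is an initial segment of $K$, so it is
connected. Apply Lemma \ref{lem: start} to $K'$ and $\{x_n:n<\omega\}$. Every
finite subset of $K'$ lies $\prec$-below all but finitely many $x_n$, so a
suitable subsequence is as required.

Suppose now that the $K_n$ are distinct. Choose a finite connected
$X_n\subseteq K_n$ containing $x_n$ and a neighbour of $\pi(K_n)$. There are no
edges between different sets $X_n$. As cells are $\prec$-intervals, $X_m$ lies
$\prec$-below $x_n$ for $m<n$. We may assume that $(\pi(K_n))$ is constant or
strictly $<$-increasing.

If it is constant, then its value lies in $S$ by the definition of $<$, and the
fundamental cocircuit of this vertex meets every $X_n$. The components of
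$M[\bigcup_nX_n]$ are finite, so we can take $Q_n:=X_n$.

If it is increasing, the induction hypothesis applied to $(\pi(K_n))$ gives a
cocircuit sequence $(Q'_n)$ in $L_{\le i-1}$. Every neighbour of $X_n$ in
$L_{\le i-1}$ lies in $L_{i-1}$ and is not $\prec$-below $\pi(K_n)$. Hence there
is no edge between $Q'_m$ and $X_n$ for $m<n$. By Lemma \ref{lem: extend}, a
subsequence of $(Q'_n\cup X_n)$ is as required.
\end{proof}

A circuit or cocircuit may pass through infinitely many layers. To control it, we
change the base so that some layers lie entirely in $A$.

\begin{lem}\label{lem: step}
Let $M$ be a matroid on $E=A\sqcup B$ with $M\res B\in\FF$, and let $T$ be a base
of $M$ that includes a base of $M\res B$. Let $(L_0,\dots,L_k)$ be a layering
with respect to a base $S\supseteq L_k$. Then it extends to a layering
$(L_0,\dots,L_{k+3})$ with respect to some base $S'$ such that
$L_{k+3}\subseteq A\setminus S'$ and all $G_T$-neighbours of $L_{\le k}$ lie in
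$L_{\le k+2}$.
\end{lem}

\begin{proof}
We use the following remark twice. If two bases agree on a vertex $v$ and on all
its neighbours in one of their fundamental graphs, then $v$ has the same
neighbours in both graphs. Indeed, the same circuit or cocircuit is fundamental
for both.

Let $X:=L_{\le k}$. By \ref{L1} and $L_k\subseteq S$, the set $S\cap X$ spans
$X$. Choose a base $J\subseteq T\setminus X$ of $M/X$, and put
$S':=(S\cap X)\cup J$ and $G:=G_{S'}$. By the remark, the vertices of
$X\setminus L_k$ have the same neighbours in $G$ as in $G_S$. Moreover,
$M[X]=M\res X$ with respect to either base, and $S'\cap X=S\cap X$. So
$(L_0,\dots,L_k)$ is a layering with respect to $S'$. From now on we work with
$S'$ and $G$.

Let $L_{k+1}$ be the set of neighbours of $L_k$ outside $X$, and let $V$ be the
set of neighbours of $L_{k+1}$ outside $L_{\le k+1}$. Then
$L_{k+1}\cap S'=\varnothing$ and $V\subseteq S'$. If $t\in T\setminus(X\cup J)$,
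then the fundamental circuit of $t$ is not contained in $T$, so it meets $X$, and
hence $t\in L_{k+1}$. Thus
\[ S'\mathbin{\triangle}T\subseteq L_{\le k+1}. \]
A vertex outside $L_{\le k+1}\cup V$ has no neighbour in $L_{\le k+1}$, so by the
remark it has the same neighbours in $G$ and in $G_T$. In particular, all
$G_T$-neighbours of $X$ lie in $L_{\le k+1}\cup V$. Put
$B':=B\setminus L_{\le k+1}$. Since $T\cap B$ spans $B$, we also obtain that
\begin{equation}\label{eq: inside}
\text{all neighbours of a vertex of $B'\setminus S'$ lie in $B'$.}
\end{equation}

Let $L_{k+2}$ be the union of $V$ and those components of $G[B']$ that meet $V$.
Let $L_{k+3}$ be the set of neighbours of $L_{k+2}$ outside $L_{\le k+2}$. By
\eqref{eq: inside}, no vertex of $L_{k+2}\setminus S'$ has a neighbour outside
$L_{k+2}$, so $L_{k+3}\cap S'=\varnothing$. Again by \eqref{eq: inside}, a vertex
of $B'\setminus S'$ with a neighbour in $L_{k+2}$ lies in $L_{k+2}$ itself. Hence
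$L_{k+3}\subseteq A\setminus S'$.

The cells of $L_{k+1}$ and $L_{k+3}$ are single vertices. The cells of $L_{k+2}$
are the single vertices of $V\cap A$ and the components $K$ of $G[B']$ that meet
$V$. For the latter, \eqref{eq: inside} and Observation \ref{obs: graph} show
that $M[K]=M\res K$ is a connected restriction of $M\res B$. It is therefore
finitary or cofinitary. So \ref{L1}--\ref{L3} hold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: greedy}]
The assumptions pass to the components of $M$, and greedy orders for the
components can be concatenated in any order. So we may assume that $M$ is
connected and has at least two elements.

Fix a base $T$ of $M$ including a base of $M\res B$, and a base $T'$ of $M^*$
including a base of $M^*\res B=(M/A)^*$. Let $L_0$ consist of one element of some
base. Apply Lemma \ref{lem: step} alternately to $(M,T)$ and to $(M^*,T')$. This
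is possible because after each application the last layer lies in the complement
of the new base. We obtain pairwise disjoint sets $L_0,L_1,L_2,\dots$. Their
union is closed under taking neighbours in the connected graph $G_T$, so it is
$E$. For every $j\ge0$, the layers $L_{6j+3}$ and $L_{6j+6}$ are subsets of $A$.

When $L_{6j+3}$ is constructed, it is disjoint from the current base and
separates $L_{\le 6j+2}$ from the rest of the current fundamental graph.
Similarly, $L_{6j+6}$ is contained in the base current at its construction and
separates $L_{\le 6j+5}$ from the rest. Observation \ref{obs: graph}(c) therefore
gives the following.
\begin{enumerate}[label=(\roman*)]
\item A circuit that avoids every $L_{6j+3}$ meets only finitely many layers.
\item A cocircuit that avoids every $L_{6j+6}$ meets only finitely many layers.
\end{enumerate}

Give each layer a good order by Lemma \ref{lem: good}. Call the layers $L_{6j+3}$
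\emph{upper} and all others \emph{lower}. Order $E$ by listing the lower layers
by increasing index, followed by the upper layers by decreasing index:
\[ L_0<L_1<L_2<L_4<L_5<L_6<\cdots\ \cdots<L_{15}<L_9<L_3. \]
This order is good on every union of finitely many layers. We show that its
restriction to $A$ is greedy.

Let $C$ be a circuit meeting $A$. If $C$ meets an upper layer, consider the one
of least index. The largest element of $C$ in that layer is the largest element
of $C$, and it lies in $A$. If $C$ meets no upper layer, then $C\cap A$ has a
largest element by (i).

Let $D$ be a cocircuit meeting $A$. If $D\cap A$ meets a lower layer, then its
smallest element in the first such layer is its smallest element. Otherwise $D$
avoids every $L_{6j+6}$, as these are lower layers contained in $A$. Then
$D\cap A$ has a smallest element by (ii).
\end{proof}

\section{The proof of the main results}\label{sec: main}

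\begin{lem}\label{lem: choice}
Let $M$ be a matroid on $A\sqcup B$ and suppose that $A$ has a greedy order. Then
there is an inclusion-reversing map $g\colon\mathcal P(B)\to\mathcal P(A)$ such
that, for every $X\subseteq B$, the set $X\cup g(X)$ spans $A$ and contains no
circuit meeting $A$.
\end{lem}

\begin{proof}
Let $g(X)$ be the set of those $a\in A$ that are not spanned by
$X\cup\{a'\in A:a'<a\}$. This map reverses inclusion. If a circuit in
$X\cup g(X)$ met $A$, then its largest element in $A$ would violate the
definition of $g(X)$. If $X\cup g(X)$ did not span $A$, then it would avoid some
cocircuit $D$ meeting $A$. But then the smallest element of $D\cap A$ would lie
in $g(X)$, by \ref{P1}.
\end{proof}

\mainthm*

\begin{proof}
For $i\in\{0,1\}$ let $A_i:=F_i\setminus F_{1-i}$ and
$N_i:=(M_i/(F_0\cap F_1))\res(A_0\cup A_1)$. Then $N_i$ is tame,
$N_i\res A_{1-i}$ is a minor of $M_i\res F_{1-i}$, and $N_i/A_i$ is a minor of
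$M_i/F_i$. By Proposition \ref{prop: greedy}, $A_i$ has a greedy order for $N_i$.
Let $g_i\colon\mathcal P(A_{1-i})\to\mathcal P(A_i)$ be given by Lemma
\ref{lem: choice}.

The map $g_0\circ g_1$ on $\mathcal P(A_0)$ preserves inclusion, so by the
Knaster-Tarski theorem \cite{Tarski} it has a fixed point $X_0$. With
$X_1:=g_1(X_0)$ we have $X_i=g_i(X_{1-i})$ for both $i$. Put
\[ F:=(F_0\cap F_1)\cup X_0\cup X_1. \]
Since $X_0\cup X_1$ spans $A_i$ in $N_i$, the set $F$ spans $F_i$ in $M_i$. Now
let $e\in E\setminus F_{1-i}$. If $e\notin F$, then $E\setminus F$ trivially
spans $e$ in $M_i^*$. Otherwise $e\in X_i$, and $e$ lies in no circuit of $N_i$
inside $X_0\cup X_1$. Hence $F-e$ does not span $e$ in $M_i$, and by \ref{P1} this
means that $e\in\spn_{M_i^*}(E\setminus F)$.
\end{proof}

\familythm*

\begin{proof}
As in \cite{Joo}, we work on $\Theta\times E$. Let $M$ be the direct sum of
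copies of the $M_i$ on the rows $\{i\}\times E$, and let $N$ be the direct sum of
copies of the $N_e$ on the columns $\Theta\times\{e\}$. Put
$P:=\{(i,e):e\in P_i\}$ and $R:=\{(i,e):e\in R_i\}$. Then $M$ and $N$ are tame,
and $M\res R$, $M/P$, $N\res P$ and $N/R$ belong to $\FF$. Theorem
\ref{thm: main}, applied to the matroids $M,N$ and the sets $P,R$, yields a set
$F\subseteq P\cup R$. Let $T_i:=\{e\in E:(i,e)\in F\}$. The two conclusions for
$M$, read row by row, are (1) and (2). The two conclusions for $N$, read column
by column, are (3) and (4).
\end{proof}

\basepartition*

\begin{proof}
Let $(P_i)$ be a base packing and $(R_i)$ a base covering of
$(M_i:i\in\Theta)$, and let every $N_e$ be the uniform matroid of rank one on
$\Theta$. Theorem \ref{thm: family} applies, because $M_i\res R_i$ is free,
$M_i/P_i$ has rank zero and $N_e$ is finitary. By (1), $T_i$ is spanning in
$M_i$. By (2), $E\setminus T_i$ is spanning in $M_i^*$, so $T_i$ is independent.
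Thus $T_i$ is a base.

By (3), every $e\in E$ lies in some $T_i$. Suppose that $e\in T_i\cap T_j$ with
$i\ne j$. We may assume that $e\notin P_i$. Then $\{i,j\}$ is a cocircuit of
$N_e^*$ that avoids $\Theta\setminus T^e$ and meets $\Theta\setminus P^e$, which
contradicts (4).
\end{proof}

\section{A wild counterexample}\label{sec: wild}

We alter a finitary matroid on a single class of sets modulo finite differences.
Treating such classes separately is an idea used to construct wild matroids in
\cite{BCubiquity,BCP}.

\wildthm*

\begin{proof}
Let $E$ be the disjoint union of pairs $E_n=\{a_n,b_n\}$ for $n\ge1$, and put
$A:=\{a_n:n\ge1\}$, $B:=E\setminus A$ and $E_{(m,n]}:=\bigcup_{m<p\le n}E_p$.
Write $X\sim Y$ if $X\mathbin{\triangle}Y$ is finite. For $X\subseteq E$ define
\[ \ell_X(0):=1,\qquad \ell_X(n):=\max\{0,\ \ell_X(n-1)+|X\cap E_n|-1\}. \]
Call $X$ \emph{admissible} if $\ell_X(n)\le2$ for all $n$. Let $\mathcal I$
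consist of the admissible sets $X$ for which either $X\not\sim A$ or $\ell_X$ is
eventually $0$. We show that $M:=(E,\mathcal I)$ is a matroid.

Say that $n\ge1$ is \emph{idle} for $X$ if $\ell_X(n-1)=0$ and
$X\cap E_n=\varnothing$. For $m\le n$ we have
\begin{equation}\label{eq: load}
\ell_X(n)\ge\ell_X(m)+|X\cap E_{(m,n]}|-(n-m),
\end{equation}
with equality if no index in $(m,n]$ is idle for $X$. Adding a new element of
$E_p$ to $X$ raises $\ell_X(n)$ by one if $n\ge p$ and no index in $[p,n]$ is idle
for $X$; it leaves all other values unchanged. By \eqref{eq: load}, an admissible
set has at most $n+1$ elements in $E_{(0,n]}$. These remarks give two facts.
\begin{enumerate}[label=(\alph*)]
\item If $I\sim A$, then there is a finite bound on $|X\setminus I|$ over all
admissible $X\supseteq I$.
\item A set $I\in\mathcal I$ with an idle index is not maximal in $\mathcal I$. A
set $I\in\mathcal I$ without idle indices is non-maximal if and only if
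$I\not\sim A$ and $\ell_I$ is eventually at most $1$.
\end{enumerate}

Axiom \ref{ax1} is clear, and \ref{ax2} follows from (a) and the monotonicity of
$\ell_X$ in $X$.

For \ref{ax3}, let $J$ be maximal and $I$ non-maximal in $\mathcal I$. By (b),
$J$ has no idle index. Suppose first that $I$ has one, and let $n$ be the least.
Let $m<n$ be the largest index with $\ell_I(m)=2$, or $m:=0$ if there is none.
Then $\ell_J(m)\le\ell_I(m)$, and $I+e\in\mathcal I$ for every
$e\in E_{(m,n]}$. The equality case of \eqref{eq: load} gives
\[ |I\cap E_{(m,n]}|=n-1-m-\ell_I(m)<n-m-\ell_J(m)\le|J\cap E_{(m,n]}|, \]
so $e$ can be chosen in $J\setminus I$.

Suppose next that $I$ has no idle index. By (b), $I\not\sim A$, and we can let
$m$ be the largest index with $\ell_I(m)=2$, or $m:=0$ if there is none. Again
$\ell_J(m)\le\ell_I(m)$, and $I+e\in\mathcal I$ for every $e\in E_p$ with $p>m$.
If no such $e$ lies in $J\setminus I$, then for all $n>m$ we have
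\[ 1\ge\ell_I(n)\ge\ell_J(n)+|(I\setminus J)\cap E_{(m,n]}|. \]
Thus $J\sim I\not\sim A$ and $\ell_J$ is eventually at most $1$. By (b), this
contradicts the maximality of $J$.

For \ref{ax4}, let $I\in\mathcal I$ and $I\subseteq X\subseteq E$. If some
$I'\in\mathcal I$ with $I\subseteq I'\subseteq X$ satisfies $I'\sim A$, then $I'$
has a maximal extension inside $X$ by (a). Assume that there is no such $I'$; in
particular $I\not\sim A$. Admissibility has finite character, so there is a
maximal admissible $K$ with $I\subseteq K\subseteq X$. Suppose that $K\sim A$.
Then $K\setminus I$ is infinite. Remove from $K$ two elements of $K\setminus I$
that come after the last pair on which $K$ and $A$ differ. For the resulting set
$I'\sim A$, the function $\ell_{I'}$ is eventually $0$, contrary to our
assumption. Hence $K\not\sim A$, so $K\in\mathcal I$, and $K$ is the required
maximal set.

So $M$ is a matroid. The sets containing no finite circuit are exactly the
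admissible ones. If $J$ is a base with $J\sim A$, then its admissible supersets
exceed it by finitely many elements, by (a). If $J$ is a base with $J\not\sim A$,
then by (b) it has no idle index and $\ell_J$ takes the value $2$ infinitely
often, so $J$ has no proper admissible superset. Thus $M$ is nearly finitary.

Let $U$ be the matroid whose circuits are the pairs $E_n$. Its bases are the
transversals of these pairs. By (b), both $A-a_1$ and $B+a_1$ are bases of $M$.
Hence $(A-a_1,B)$ is a base packing of $(M,U)$, and $(B+a_1,A)$ is a base
covering. In a base partition, the base of $M$ would be a transversal. But for
every transversal $X$ the function $\ell_X$ is constantly $1$. So $X$ is
dependent in $M$ if $X\sim A$, and is a non-maximal independent set otherwise.
There is therefore no base partition.

Finally, take $M_0:=M$, $M_1:=U$, $F_0:=A-a_1$ and $F_1:=B$. Each $F_i$ is a base
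of $M_i$ that is independent in $M_{1-i}$, so the assumption on the minors in
Theorem \ref{thm: main} holds. A set $F$ as in its conclusion would be spanning
in both matroids, and $E\setminus F$ would be spanning in both duals. So $F$
would be a common base of $M$ and $U$, and we have just seen that there is none.
\end{proof}

\section{Applications}\label{sec: appl}

\subsection{Common independent sets}
The next statement extends the Kundu-Lawler theorem \cite{KL} and its finitary
version \cite[Theorem 1.5]{Joo}.

\begin{cor}
Let $I_0$ and $I_1$ be common independent sets of tame matroids $M_0$ and $M_1$
on $E$, with $M_i/I_i\in\FF$ for $i\in\{0,1\}$. Then some common independent set
spans $I_0$ in $M_0$ and $I_1$ in $M_1$. In particular, if each of two tame
matroids has a base that is independent in the other, then they have a common
base.
\end{cor}

\begin{proof}
The matroids $M_i\res I_{1-i}$ are free, so Theorem \ref{thm: main} applies with
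$F_i:=I_i$. Let $F$ be the resulting set. Since $E\setminus I_{1-i}$ is spanning
in $M_i^*$, so is $E\setminus F$. Hence $F$ is independent in both matroids.
\end{proof}

\subsection{Locally finite graphs}
Let $G$ be a locally finite graph and let $\Psi$ be a Borel set of its ends.
Consider the topological circles in the Freudenthal compactification of $G$ that
use only ends from $\Psi$. Bowler and Carmesin \cite{BCgames} proved that their
edge sets are the circuits of a tame matroid $M_\Psi(G)$. Theorem
\ref{thm: partition} thus has the following consequence.

\begin{cor}
Let $G$ be a locally finite graph and let $(\Psi_i:i\in\Theta)$ be Borel sets of
its ends. If $(M_{\Psi_i}(G):i\in\Theta)$ has a base packing and a base covering,
then it has a base partition. \qed
\end{cor}

\begin{thebibliography}{99}

\bibitem{Bowler} N.~Bowler, \emph{Infinite matroids}, Habilitation thesis,
Universit\"at Hamburg, 2014.

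\bibitem{BCgames} N.~Bowler and J.~Carmesin, \emph{Infinite matroids and
determinacy of games}, arXiv:1301.5980.

\bibitem{BCubiquity} N.~Bowler and J.~Carmesin, \emph{The ubiquity of
Psi-matroids}, arXiv:1304.6973.

\bibitem{BCwild} N.~Bowler and J.~Carmesin, \emph{Matroids with an infinite
circuit-cocircuit intersection}, J. Combin. Theory Ser. B \textbf{107} (2014),
78--91.

\bibitem{BCP} N.~Bowler, J.~Carmesin and L.~Postle, \emph{Reconstruction of
infinite matroids from their 3-connected minors}, arXiv:1606.04235.

\bibitem{BDKPW} H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan,
\emph{Axioms for infinite matroids}, Adv. Math. \textbf{239} (2013), 18--46.

\bibitem{BW} H.~Bruhn and P.~Wollan, \emph{Finite connectivity in infinite
matroids}, European J. Combin. \textbf{33} (2012), 1900--1912.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

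\bibitem{EGJKP} J.~Erde, J.~P.~Gollin, A.~Jo\'o, P.~Knappe and M.~Pitz,
\emph{Base partition for mixed families of finitary and cofinitary matroids},
Combinatorica \textbf{41} (2021), 31--52; arXiv:1910.05601.

\bibitem{Fleiner} T.~Fleiner, \emph{A fixed-point approach to stable matchings
and some applications}, Math. Oper. Res. \textbf{28} (2003), 103--126.

\bibitem{Joo} A.~Jo\'o, \emph{A Cantor-Bernstein theorem for infinite matroids},
arXiv:2009.08439.

\bibitem{KL} S.~Kundu and E.~L.~Lawler, \emph{A matroid generalization of a
theorem of Mendelsohn and Dulmage}, Discrete Math. \textbf{4} (1973), 159--163.

\bibitem{OpenAI} OpenAI, \emph{A counterexample to the infinite matroid
Packing/Covering Conjecture}, preprint, September 2026,
\url{https://github.com/openai/math}.

\bibitem{Tarski} A.~Tarski, \emph{A lattice-theoretical fixpoint theorem and its
applications}, Pacific J. Math. \textbf{5} (1955), 285--309.

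\end{thebibliography}

\end{document}
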